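\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt plus 6pt}}

\newcommand{\cho}{\chi_{\ell}}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\dicho}{\dic_{\ell}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\let\leq\leqslant
\let\geq\geqslant

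\title{On the dichoosability of graphs of given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{list dichromatic number} of a digraph is the least $k$ such that, whenever each vertex is offered $k$ colours, one can pick a colour for each vertex without creating a monochromatic directed cycle. Harutyunyan, Picasarri-Arrieta, and Puig i Surroca showed that a graph of minimum degree $d$ can be oriented so that this parameter is at least $(\frac13-o(1))\log_2 d$. We prove that it is at least $\log_2 d-2\log_2\log_2 d-O(1)$ for almost all orientations of any graph of average degree $d$, and at most $\log_2 d-(\frac32-o(1))\log_2\log_2 d$ for all orientations of $K_{d,d}$. This determines the optimal constant and the order of the second term. Neither of the coefficients $2$ and $\frac32$ can be improved without improving the known bounds for Property~B. Our lower bound also sharpens the theorem of Saxton and Thomason on the list chromatic number. The main tool is a container theorem for acyclic sets in which the number of containers is traded against their size.

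\medskip

\noindent{\bf Keywords:} list dichromatic number, list chromatic number, average degree, containers, Property~B.
\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is \emph{acyclic} if it spans no directed cycle, and a \emph{dicolouring} of $D$ is a colouring of its vertices whose colour classes are all acyclic. The least number of colours in a dicolouring is the \emph{dichromatic number} $\dic(D)$~\cite{Erd79,NL82}. For a graph $G$, we write $\dic(G)$ for the largest dichromatic number of an orientation of $G$. Erd\H{o}s and Neumann-Lara~\cite{Erd79} conjectured that $\dic(G)$ tends to infinity with $\chi(G)$. The conjecture is open, although its fractional analogue is a theorem of Mohar and Wu~\cite{MW16}.

This paper is about the list analogue. An \emph{$r$-list assignment} $L$ gives a set $L(v)$ of $r$ colours to each vertex $v$, and an \emph{$L$-colouring} picks for each vertex a colour from its list. The \emph{choosability} $\cho(G)$, or list chromatic number, is the least $r$ such that every $r$-list assignment $L$ of $G$ allows a proper $L$-colouring~\cite{ERT80,Viz76}. Asking for a dicolouring instead defines the \emph{dichoosability} $\dicho(D)$, or list dichromatic number, of a digraph~\cite{BHL18}. Again, $\dicho(G)$ stands for the maximum over the orientations of $G$, so that $\dicho(G)\leq\cho(G)$.

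Both parameters are forced to be large by density alone. Erd\H{o}s, Rubin, and Taylor~\cite{ERT80} found that $\cho(K_{d,d})=(1+o(1))\log_2 d$, and Alon~\cite{Alo00} showed that $\cho(G)\geq(\frac12-o(1))\log_2 d$ whenever $G$ has minimum degree $d$. With the container method, Saxton and Thomason~\cite{ST15} raised this to $(1-o(1))\log_2 d$. They obtained the same bound when the colour classes are only required to be planar~\cite[Theorem~8.2]{ST15}. In the directed setting, Bensmail, Harutyunyan, and Le~\cite{BHL18} proved that $\dicho(K_{d,d})$ has order $\ln d$ and is at most $\log_2 d+2$. General graphs were treated recently by Harutyunyan, Picasarri-Arrieta, and Puig i Surroca, who thereby settled the list version of the Erd\H{o}s--Neumann-Lara conjecture.

\begin{theorem}[\cite{HPP26}]\label{thm:HPP}
If $G$ has minimum degree $d$, then $\dicho(G)\geq(\frac13-o(1))\log_2 d$.
\end{theorem}

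We replace $\frac13$ by the optimal constant $1$, and we determine the order of the second term.

\begin{theorem}\label{thm:main}
If $G$ has average degree $d\geq 2$, then
\[
\dicho(G)\geq\log_2 d-2\log_2\log_2 d-O(1).
\]
Moreover, a uniformly random orientation of $G$ satisfies this bound with probability tending to $1$ as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:upper}
As $d\to\infty$,
\[
\dicho(K_{d,d})\leq\log_2 d-\tfrac32\log_2\log_2 d+\log_2\log_2\log_2 d+O(1).
\]
\end{theorem}

Thus the least value of $\dicho(G)$ among graphs of minimum (or average) degree at least $d$ is $\log_2 d-\Theta(\ln\ln d)$. Theorem~\ref{thm:main} seems to be new even with $\cho$ in place of $\dicho$: it reduces the error term $o(\ln d)$ of~\cite{ST15} to the best one known for complete bipartite graphs. It also improves the bound $O(k^7 8^k)$ that~\cite{HPP26} gives for the list version of the conjecture.

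\begin{corollary}\label{cor:ENL}
There is a function $f(k)=O(k^22^k)$ such that every graph $G$ with $\cho(G)\geq f(k)$ satisfies $\dicho(G)\geq k$.
\end{corollary}
\begin{proof}
By greedy colouring, $G$ has a subgraph of minimum degree at least $\cho(G)-1$. Apply Theorem~\ref{thm:main} to this subgraph.
\end{proof}

We have not determined the exact coefficient of $\log_2\log_2 d$, and a classical problem stands in the way. Let $m(r)$ be the least number of edges of an $r$-uniform hypergraph that fails to have Property~B, that is, to be $2$-colourable. The best known bounds,
\begin{equation}\label{eq:propB}
\Omega\big(\sqrt{r/\ln r}\cdot2^r\big)\leq m(r)\leq O(r^22^r),
\end{equation}
are due to Radhakrishnan and Srinivasan~\cite{RS00} and to Erd\H{o}s~\cite{Erd64}, respectively. It was shown in~\cite{ERT80} that $\cho(K_{d,d})\leq r$ if $2d<m(r)$, and that $\cho(K_{d,d})>r$ if $d\geq m(r)$. By the first fact, improving Theorem~\ref{thm:main} by an additive term tending to infinity would give $m(r)=o(r^22^r)$. The second fact carries over to orientations by a standard blow-up argument (compare~\cite{Kan13,MW16}).

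\begin{proposition}\label{prop:blowup}
For every $r\geq2$ there is an integer $M=O(r\ln r)$ with the following property. If $\cho(G)>r$, and $G'$ is obtained by replacing each vertex of $G$ by $M$ non-adjacent twins, then $\dicho(G')>r$.
\end{proposition}
\begin{proof}
Choose $t=O(\ln r)$ with $2^t>(\e r)^2(t+1)^2$, and let $M=rt$. By Lemma~\ref{lem:acyclic} below, the expected number of acyclic copies of $K_{t,t}$ in a random orientation of $K_{M,M}$ is at most $\binom{M}{t}^2(t+1)^{2t}2^{-t^2}<1$. Fix an orientation with no such copy, and use it above every edge of $G$. Let $L$ be an $r$-list assignment of $G$ with no proper $L$-colouring, and give $L(v)$ to all the twins of $v$. In any colouring of $G'$ from these lists, some colour appears on $t$ twins of each vertex $v$. These colours form an $L$-colouring of $G$, and a monochromatic edge of it yields a monochromatic directed cycle in $G'$.
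\end{proof}

Hence $\dicho(K_{d,d})>r$ for some $d=O(r\ln r\cdot m(r))$, and replacing $\frac32$ by a larger constant in Theorem~\ref{thm:upper} would improve the lower bound in~\eqref{eq:propB} by a power of $r$.

Two further questions are raised in~\cite{HPP26}. The first is whether $\dicho(G)=\Omega(\cho(G)/\ln\cho(G))$; like the related question of Kang~\cite{Kan13} on improper colourings, it remains open. The second is the oriented form of the Alon--Krivelevich conjecture~\cite{AK98}. Yu and Yu~\cite{YY26} have since disproved that conjecture, by constructing bipartite graphs of maximum degree $\Delta$ and choosability $\Omega((\ln\Delta)^2/(\ln\ln\Delta)^3)$. Applied to their graphs, Proposition~\ref{prop:blowup} gives the same lower bound for the dichoosability, so the oriented form fails as well.

\section{Preliminaries}

To prove Theorem~\ref{thm:main}, we draw lists of size $r$ at random from $r^2$ colours and, as in~\cite{ST15}, take a union bound over a family of containers. Suppose that $G$ is $d$-regular of order $n$. A container that allows half of the colours at each vertex misses the lists of about $2^{-r}n$ vertices. When $d$ has order $r^22^r$, we can therefore afford only $O(n/d)$ bits of information, and $O(n/d)$ vertices outside the container, per colour. This leaves no room for the logarithmic factors of the usual constructions, and acyclic sets bring the additional difficulty of not being independent.

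We get around this with a trade-off. A container whose measure is smaller by $(\ln s)/r$ misses about $s$ times as many lists, so it may be $s$ times as expensive to describe. Containers that are not small turn out to be close to one side of a nearly perfect cut, and such cuts are cheap to approximate. The approximation step follows the spirit of Sapozhenko's work~\cite{Sap87} and uses chaining, while our greedy fingerprints go back to Kleitman and Winston~\cite{KW82}. Irregular graphs are handled with a variant of the regularisation argument of Erd\H{o}s and Simonovits~\cite{ES70}.

From now on $r$ is a sufficiently large integer. The constants hidden by $O(\cdot)$ are absolute, and $o(1)$ refers to $r\to\infty$, uniformly in all other parameters. We write $x_+=\max(x,0)$, and $d_U(v)$ for the number of neighbours of $v$ in a set $U$. A \emph{random list} is a uniformly random $r$-subset of $[r^2]$, and random orientations are uniform. We shall need the following standard facts.

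\begin{lemma}[{\sc Chernoff, Hoeffding}~\cite{Hoe63}]\label{lem:conc}
Let $X$ be a sum of independent random variables $X_i\in[0,w_i]$. Then $\PP(X\geq\EE X+x)\leq\exp(-2x^2/\sum_i w_i^2)$ for all $x>0$. If all $w_i$ are equal to $1$, then also $\PP(X\leq\frac12\EE X)\leq\exp(-\frac18\EE X)$.
\end{lemma}

\begin{lemma}[\cite{MT84}, see also~\cite{MW16}]\label{lem:acyclic}
A graph with $n$ vertices and average degree at most $x$ has at most $(x+1)^n$ acyclic orientations.
\end{lemma}

\begin{proposition}\label{prop:calc}
\begin{enumerate}[(a)]
\item A set of at least $xr^2$ colours of $[r^2]$ contains a random list with probability at least $(x-1/r)_+^r$.
\item For reals $0<y\leq n$, a set of size at most $n$ has at most $(\e n/y)^y$ subsets of size at most $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), draw the colours one at a time; if all previous ones lie in the set, so does the next one with probability at least $(xr^2-r)_+/r^2$. For (b), the number of such subsets times $(y/n)^y$ is at most $(1+y/n)^n\leq\e^y$.
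\end{proof}

\section{The proof of the lower bound}

Let $K=2^{44}$. A non-empty bipartite graph $H$ with parts $A$ and $B$ is \emph{almost biregular}, with parameters $\Delta_A$ and $\Delta_B$, if the degrees in $A$ lie in $[\Delta_A/K,\Delta_A]$, the degrees in $B$ lie in $[\Delta_B/K,\Delta_B]$, and
\[
(3/2)^r\leq\Delta_A\leq\Delta_B\leq\min(2^{7r},32^r\Delta_A).
\]

\begin{lemma}\label{lem:reg}
Let $2^r\leq d\leq3^r$. Every graph $G$ of average degree at least $d$ has a bipartite subgraph $H$, with non-empty parts $A$ and $B$, such that one of the following holds:
\begin{enumerate}[(i)]
\item $|A|\geq20^r|B|$ and every vertex of $A$ has degree at least $(3/2)^r$ in $H$;
\item $H$ is almost biregular, and $\Delta_A(\Delta_B/\Delta_A)^{1/20}\geq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a minimal subgraph of average degree at least $d$, we may assume that all subgraphs of $G$ have average degree at most $2d$. Put $\psi(x,y)=\max(x,y)^{19/20}\min(x,y)^{1/20}$, and note that $\psi(\lambda x,y)\leq\lambda^{1/20}\psi(x,y)$ for $0<\lambda\leq1$. Among the pairs of disjoint non-empty vertex sets with $32^{-r}\leq|X|/|Y|\leq32^r$, choose one maximising $e(X,Y)/\psi(|X|,|Y|)$, with $|X|\geq|Y|$. Some bisection of $G$ cuts at least half of the edges, so the maximum is at least $d/4$.

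We only keep the edges between $X$ and $Y$. Let $\rho=|X|/|Y|$, and let $x$ and $y=\rho x$ be the average degrees in $X$ and in $Y$. Then $x\rho^{1/20}\geq d/4$ and $x\leq2d$. In particular, $|X|\geq|Y|\geq x\geq2^{3r/4-2}$.

Let $M=2^{41}$. The vertices of $X$ of degree more than $Mx$ lie in a set $X'\subseteq X$ of size $\lceil|X|/M\rceil\leq2^{-40}|X|$. The pair $(X',Y)$ competes in the maximum above, so
\[
e(X',Y)\leq(2^{-40})^{1/20}e(X,Y)=\tfrac14e(X,Y).
\]

Suppose that $\rho>32^r/M$. The set $A$ of vertices of $X$ with degree in $[x/2,Mx]$ meets at least a quarter of the edges, so $|A|\geq|X|/(4M)$. As $2^{3/4}>3/2$ and $r$ is large, (i) holds with $B=Y$.

Suppose now that $\rho\leq32^r/M$. Then the same argument shows that the vertices of $Y$ of degree more than $My$ meet at most a quarter of the edges. Delete the vertices of large degree on both sides. Then repeatedly delete vertices of $X$ of degree less than $x/8$ and vertices of $Y$ of degree less than $y/8$. At least a quarter of the edges survive, and (ii) holds with $\Delta_A=Mx$ and $\Delta_B=My$.
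\end{proof}

The first case leaves a lot of room, and we treat it by Alon's two-round method~\cite{Alo00}, which is also the one used in~\cite{HPP26}.

\begin{lemma}\label{lem:unbalanced}
Let $H$ be as in Lemma~\ref{lem:reg}(i). With probability $1-o(1)$, a random orientation $D$ of $H$ satisfies $\dicho(D)>r$.
\end{lemma}
\begin{proof}
We may assume that $|A|=20^r|B|$ and that all degrees in $A$ equal $\lceil(3/2)^r\rceil\leq2^r$. Give independent random lists to $B$. Call $a\in A$ \emph{saturated} if every set of at least $\frac34r^2$ colours contains the lists of more than $r^2$ neighbours of $a$. For a given set, the expected number of such neighbours is at least $(3/2)^r(3/4-1/r)^r\geq\frac15(9/8)^r$. By Lemma~\ref{lem:conc} and a union bound over at most $2^{r^2}$ sets, $a$ is saturated with probability at least $\frac12$. Fix lists on $B$ for which at least half of $A$ is saturated. In any colouring of $B$ from these lists, at least $\frac14r^2$ colours appear twice or more around each saturated vertex, by the pigeonhole principle.

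Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent when they have a common neighbour in $H$. Its average degree is at most $80^r$. Fix a colouring of $B$ from its lists and an acyclic orientation of $\Gamma$, whose arcs we denote by $\prec$. By Lemma~\ref{lem:acyclic}, there are at most $(r(80^r+1))^{|B|}$ choices. Now orient $H$ at random and give independent random lists to $A$. Call $a\in A$ \emph{dead} if, for each colour of its list, it has an in-neighbour $u$ and an out-neighbour $w$ of that colour with $w\prec u$. These events are independent, and a saturated vertex is dead with probability at least $(1/4-1/r)^r4^{-r}\geq16^{-r}/60$. Thus the probability that some choice leaves no dead vertex is at most
\[
\big(r(80^r+1)\big)^{|B|}\exp\big(-(5/4)^r|B|/120\big)=o(1).
\]
Given a dicolouring from the lists, we can order $V(H)$ so that all monochromatic arcs go forward. The colouring and this order induce a choice with no dead vertex. The result follows.
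\end{proof}

In the next three lemmas, $H$ is an almost biregular graph. We handle all colours at once by working in the disjoint union $H^*$ of $r^2$ copies of $H$, with vertex set $V=V(H)\times[r^2]$. An orientation $D$ of $H$ is copied to an orientation $D^*$ of $H^*$. For $U\subseteq V$, let
\[
\mu(U)=\frac{1}{e(H^*)}\sum_{v\in U}d(v),\qquad
\eta(U)=\frac{e(H^*[U])}{e(H^*)},\qquad\text{and let}\qquad
\nu=\frac{e(H^*)}{\Delta_A\Delta_B}.
\]
Each side of $H^*$ has measure $1$ under $\mu$. Counting edges gives
\begin{equation}\label{eq:cut}
\eta(V\setminus U)=1-\mu(U)+\eta(U),\qquad\text{and hence}\qquad\mu(U)\leq1+\eta(U).
\end{equation}
The degree conditions give $\nu\geq r^2/K^2$ and $|V|\leq2K\Delta_B\nu\leq2^{8r}\nu$, as well as
\begin{equation}\label{eq:edge}
\frac{1}{K^2\nu}\leq d(v)\mu(u)\leq\frac1\nu\qquad\text{for every edge $uv$ of $H^*$.}
\end{equation}

An \emph{ordered set} is a set $T\subseteq V$ with a linear order $\prec$, where two orders are identified if they agree on all pairs having a common neighbour. By Lemma~\ref{lem:acyclic}, a set $T$ has at most $(2^{14r}+1)^{|T|}$ orders. With Proposition~\ref{prop:calc}(b), this shows that for $1\leq\sigma\leq r^7$,
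\begin{equation}\label{eq:count}
\text{there are at most $\exp(O(\sigma\nu))$ ordered sets of size at most $\sigma\nu/r$.}
\end{equation}

Our first step does not involve the orientation. It approximates the sides of nearly perfect cuts.

\begin{lemma}\label{lem:approx}
For every integer $1\leq k\leq r$ there is a family $\Wcal_k$ of at most $\exp(O(k\nu))$ subsets of $V$ with the following property. If $U\subseteq V$ and $\eta(U)+\eta(V\setminus U)\leq3k/r$, then some $W\in\Wcal_k$ contains all vertices $v$ with $d_U(v)\leq d(v)/4$ and satisfies $\mu(W\setminus U)=O(k/r)$.
\end{lemma}
\begin{proof}
Let $\gamma=3k/r$, and let $\Scal$ be the family of sets $U$ as in the statement. The \emph{distance} between two subsets of $V$ is the measure of their symmetric difference. Write $f_U(v)=d_U(v)/d(v)$. For $U\in\Scal$ we have
\begin{equation}\label{eq:smooth}
\sum_{v\in V}\mu(v)\,\big|1-\one_U(v)-f_U(v)\big|=2\eta(U)+2\eta(V\setminus U)\leq2\gamma.
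\end{equation}

\begin{claim}\label{cl:packing}
Let $64\gamma\leq\delta\leq2$ and $U_0\subseteq V$. If the members of $\Pcal\subseteq\Scal$ are at distance at most $\delta$ from $U_0$ and more than $\delta/2$ from each other, then $|\Pcal|\leq2(2\e/\delta)^{O(\delta\nu)}$.
\end{claim}
\begin{proofclaim}
Let $\theta=1000K^2\nu$, and let $S$ contain each $u\in V$ independently with probability $p_u=\theta\mu(u)$. By~\eqref{eq:edge}, we have $p_u\leq1$, and $p_ud(v)\geq1000$ for every neighbour $v$ of $u$. Given $U\in\Pcal$, put $h=\one_U-\one_{U_0}$ and
\[
\hat f(v)=f_{U_0}(v)+\frac1{d(v)}\sum_{u\in N(v)\cap S}\frac{h(u)}{p_u},\qquad
\widehat U=\{v\in V:\hat f(v)<\tfrac12\}.
\]
Observe that $\widehat U$ depends on $U$ only through $S\cap(U\sd U_0)$. The variable $\hat f(v)$ has mean $f_U(v)$ and variance at most $\sum_{u\in N(v)}|h(u)|/(1000d(v))$. Hence $\xi=\sum_v\mu(v)(\hat f(v)-f_U(v))^2$ has expectation at most $\delta/1000$. By Markov's inequality, with probability at least $\frac12$ we have
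\begin{equation}\label{eq:sample}
|S|\leq12\theta,\qquad|S\cap(U\sd U_0)|\leq6\theta\delta,\qquad\xi\leq6\delta/1000.
\end{equation}
If $v\in U\sd\widehat U$, then $|\hat f(v)-f_U(v)|\geq\frac14$ or $|1-\one_U(v)-f_U(v)|\geq\frac14$. So~\eqref{eq:smooth} and~\eqref{eq:sample} imply that $\mu(U\sd\widehat U)\leq16\xi+8\gamma\leq\delta/4$.

Fix $S$ such that~\eqref{eq:sample} holds for at least half of the members of $\Pcal$. These members have distinct sets $\widehat U$, and thus distinct sets $S\cap(U\sd U_0)$. By Proposition~\ref{prop:calc}(b), there are at most $(2\e/\delta)^{6\theta\delta}$ of them.
\end{proofclaim}

A \emph{$\delta$-net} is a family of sets such that every member of $\Scal$ is within distance $\delta$ of one of them. The family $\{\emptyset\}$ is a $2$-net. If $\delta\geq64\gamma$, we turn a $\delta$-net into a $\delta/2$-net by replacing each of its members $U_0$ by a maximal family $\Pcal$ as in Claim~\ref{cl:packing}. After $O(\ln r)$ steps we reach a $64\gamma$-net. Since $\sum\delta\ln(2\e/\delta)$ converges over $\delta=2,1,\frac12,\dots$, this net has size at most $\exp(O(\ln r+\nu))=\exp(O(\nu))$.

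Now let $U\in\Scal$, and take $U_0$ in the net with $\mu(U\sd U_0)\leq64\gamma$. Start with $R=\emptyset$. As long as some vertex $v$ with $d_U(v)\leq d(v)/4$ has more than $d(v)/4$ neighbours in $(U_0\setminus U)\setminus N(R)$, add $v$ to $R$. By~\eqref{eq:edge}, each step decreases the measure of $(U_0\setminus U)\setminus N(R)$ by at least $1/(4K^2\nu)$. Hence, in the end, $|R|=O(\gamma\nu)$ and $\mu(N(R))\leq|R|/\nu=O(\gamma)$. Let
\[
W=\{v\in V:d_{U_0\setminus N(R)}(v)\leq d(v)/2\}.
\]
By construction, $W$ contains all vertices $v$ with $d_U(v)\leq d(v)/4$. A vertex of $W\setminus U$ has at least half of its neighbours in $(V\setminus U)\cup(U\setminus U_0)\cup N(R)$, so
\[
\tfrac12\mu(W\setminus U)\leq2\eta(V\setminus U)+\mu(U\setminus U_0)+\mu(N(R))=O(\gamma).
\]
Finally, $W$ is determined by $U_0$ and $R$, so by~\eqref{eq:count} at most $\exp(O(k\nu))$ sets $W$ arise.
\end{proof}

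We come to the container theorem.

\begin{lemma}\label{lem:containers}
There is an absolute constant $c$ such that, with probability $1-o(1)$, a random orientation $D$ of $H$ has the following property. There are families $\Ccal_1,\dots,\Ccal_{r^7}$ of subsets of $V$, with $|\Ccal_s|\leq\e^{s\nu}$, such that for every acyclic set $I$ of $D^*$ there are $s$ and $C\in\Ccal_s$ with
\begin{equation}\label{eq:goal}
|I\setminus C|\leq s\nu\qquad\text{and}\qquad\mu(C)\leq1+\frac{c-\ln s}{r}.
\end{equation}
\end{lemma}
\begin{proof}
Let $k_0$ be a large absolute constant, on which the hidden constants below do not depend, and let $c=4+12\ln k_0$. For $T\subseteq V$, let $Z_j(T)$ be the set of vertices with at least $j$ neighbours in $T$. If $T$ is ordered, let $F(T)$ be the set of vertices having in $D^*$ an in-neighbour $u\in T$ and an out-neighbour $w\in T$ with $w\prec u$. A vertex with exactly $j$ neighbours in $T$ avoids $F(T)$ with probability $g(j)=(j+1)2^{-j}$, which is non-increasing in $j$.

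Given an integer $k\in[k_0,r]$, a set $W\in\Wcal_k$, and an ordered set $T$ of size at most $k^5\nu/r$, define
\[
U(k,W,T)=\big\{v\in W\setminus Z_k(T):d_{W\setminus Z_k(T)}(v)\leq2d(v)/k^2\big\}.
\]
These sets do not depend on $D$, and there are at most $\exp(O(r^5\nu))$ of them.

\begin{claim}\label{cl:orientation}
With probability $1-o(1)$, the following holds whenever $Y$ is $V$ or one of the sets $U(k,W,T)$, $T'$ is an ordered set of size at most $r^6\nu$, and $1\leq j\leq r$:
\[
\mu\big((Y\cap Z_j(T'))\setminus F(T')\big)\leq g(j)\,\mu\big(Y\cap Z_j(T')\big)+\frac1r.
\]
\end{claim}
\begin{proofclaim}
Fix $Y$, $T'$, and $j$. For $x\in V(H)$, the total contribution of the $r^2$ copies of $x$ to the left-hand side lies in $[0,d(x)/e(H)]$, and it depends only on the orientation of the edges at $x$. These contributions are therefore independent as $x$ ranges over one side of $H$, and on each side $\sum_x(d(x)/e(H))^2\leq\Delta_B/e(H)=r^2/(\nu\Delta_A)$. Applying Lemma~\ref{lem:conc} to each side with deviation $1/(2r)$, we see that the inequality fails with probability at most $2\exp(-\nu\Delta_A/(2r^4))$. By~\eqref{eq:count} there are at most $\exp(O(r^7\nu))$ triples $(Y,T',j)$, whereas $\Delta_A\geq(3/2)^r$.
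\end{proofclaim}

Fix an orientation $D$ as in the claim. Let $\Ccal_s$ consist of all the sets
\begin{equation}\label{eq:container}
\big(U(k,W,T)\setminus F(T')\big)\cup\big(Z_k(T)\setminus F(T)\big),
\end{equation}
where $(k,W,T)$ is as above, $k^6\leq s$, and $T'$ is an ordered set of size at most $s\nu/(kr)$. By Lemma~\ref{lem:approx} and~\eqref{eq:count}, we have $|\Ccal_s|\leq r\exp(O(s\nu/k_0))\leq\e^{s\nu}$.

Let $I$ be acyclic in $D^*$, and suppose for a contradiction that~\eqref{eq:goal} cannot be achieved. Order $I$ so that all arcs inside it go forward, and give all its subsets the induced order. Then $I\cap F(T)=\emptyset$ for every $T\subseteq I$. We say that $U\subseteq V$ is a \emph{$k$-model} if
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item $\mu(U)\geq1-k/r$,
\item $\eta(U)\leq1/(kr)$, and
\item all but at most $k^3\nu$ vertices $v\in I$ satisfy $d_U(v)\leq d(v)/k^2$.
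\end{enumerate}
The empty set is an $r$-model. Let $k\in[k_0,r]$ be the least integer for which there is a $k$-model $U$, and let $X\subseteq I$ be the set of exceptions in (M3). We shall construct a $\lceil\sqrt k\rceil$-model.

By~\eqref{eq:cut}, (M1), and (M2), we have $\eta(U)+\eta(V\setminus U)\leq3k/r$. Lemma~\ref{lem:approx} thus provides $W\in\Wcal_k$ with $I\setminus X\subseteq W$ and $\mu(W\setminus U)=O(k/r)$. Start with $T=\emptyset$. As long as some $v\in I\setminus(X\cup T)$ has more than $2d(v)/k^2$ neighbours in $W\setminus Z_k(T)$, add $v$ to $T$. More than $d(v)/k^2$ of these neighbours lie outside $U$, so by~\eqref{eq:edge} each step increases
\[
\sum_{w\in W\setminus U}\mu(w)\min(k,d_T(w))
\]
by at least $1/(K^2k^2\nu)$. This sum is always $O(k^2/r)$. Hence the final set has size $|T|=O(k^4\nu/r)$, which is at most $k^5\nu/r$.

Put $U'=U(k,W,T)$ and $X'=X\cup T$, so that $|X'|\leq2k^4\nu$. Since the process has stopped,
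\begin{equation}\label{eq:stopped}
\text{every $v\in I\setminus X'$ lies in $U'\cup Z_k(T)$ and satisfies $d_{U'}(v)\leq2d(v)/k^2$.}
\end{equation}
An edge inside $U'$ lies inside $U$ or has an end in $U'\setminus U$. Therefore
\begin{equation}\label{eq:sparse}
\eta(U')\leq\eta(U)+\frac2{k^2}\,\mu(W\setminus U)=O\Big(\frac1{kr}\Big),
\end{equation}
and $\mu(U')\leq1+1/r$ by~\eqref{eq:cut}.

\begin{claim}\label{cl:nowin}
We have $k>k_0^2$ and $\mu(U')\geq1-(6\ln k)/r$. Moreover, if $k^6\leq s\leq r^7$ is an integer and $T'\subseteq I$ has size at most $s\nu/(kr)$, then $\mu(U'\cap Z_2(T'))\leq(4\ln s)/r$.
\end{claim}
\begin{proofclaim}
Given such $s$ and $T'$, let $C\in\Ccal_s$ be the set~\eqref{eq:container}. By~\eqref{eq:stopped}, $I\setminus C\subseteq X'$, so $|I\setminus C|\leq s\nu$. By~\eqref{eq:edge}, $\mu(Z_k(T))\leq|T|/(k\nu)\leq k^4/r$, and Claim~\ref{cl:orientation} yields
\[
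\mu(Z_k(T)\setminus F(T))\leq\frac{g(k)k^4+1}{r}\leq\frac2r.
\]
We apply Claim~\ref{cl:orientation} again, with $Y=U'$ and $g(2)=\frac34$. As~\eqref{eq:goal} fails, we get
\[
1+\frac{c-\ln s}{r}<\mu(C)\leq\mu(U')-\frac14\mu(U'\cap Z_2(T'))+\frac3r.
\]
The last assertion follows from $\mu(U')\leq1+1/r$ and $c\geq4$. Taking $s=k^6$ and $T'=\emptyset$ gives the lower bound on $\mu(U')$, as well as $6\ln k>c-4$, that is, $k>k_0^2$.
\end{proofclaim}

The set $U'$ satisfies much stronger versions of (M1) and (M2) than we need, but $X'$ is too large to serve as the new set of exceptions. We remedy this by deleting the vertices with many neighbours in $X'$. Let $Y_t=U'\cap Z_t(X')$.

\begin{claim}\label{cl:tail}
For every integer $12\leq t\leq r$, we have $\mu(Y_t)=O\big((\ln k+\ln(r/t))/r\big)$.
\end{claim}
\begin{proofclaim}
Let $T'$ contain each vertex of $X'$ independently with probability $6/t$. A vertex of $Y_t$ lies outside $Z_2(T')$ with probability at most $13\e^{-6}<\frac18$. By Markov's inequality, some outcome satisfies both $\mu(Y_t\cap Z_2(T'))\geq\frac12\mu(Y_t)$ and $|T'|\leq12|X'|/t\leq24k^4\nu/t$. Apply Claim~\ref{cl:nowin} with $s=\lceil k^6r/t\rceil$.
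\end{proofclaim}

Let $t^*=\max(12,\lfloor r/k\rfloor)$ and $U''=U'\setminus Y_{t^*}$. As $t^*\geq r/(2k)$, Claims~\ref{cl:nowin} and~\ref{cl:tail} give $\mu(U'')\geq1-O(\ln k)/r$. Every vertex of $U''$ has fewer than $t^*$ neighbours in $X'$, so Claim~\ref{cl:tail} also gives
\begin{equation}\label{eq:few}
\sum_{v\in X'}\mu(N(v)\cap U'')=\sum_{u\in U''}\mu(u)d_{X'}(u)\leq22+\sum_{12\leq t\leq r/k}\mu(Y_t)=22+O\Big(\frac{\ln k}{k}\Big)=O(1).
\end{equation}
Let $\ell=\lceil\sqrt k\rceil$, so that $k_0\leq\ell<k$. As $k_0$ is large, $U''$ satisfies (M1) with $\ell$ in place of $k$, and by~\eqref{eq:sparse} the same is true of (M2). By~\eqref{eq:stopped}, every $v\in I$ with $d_{U''}(v)>d(v)/\ell^2$ lies in $X'$, and by~\eqref{eq:edge} it contributes at least $1/(K^2\ell^2\nu)$ to the left-hand side of~\eqref{eq:few}. The number of such vertices is thus $O(\ell^2\nu)$, which is at most $\ell^3\nu$. Hence $U''$ is an $\ell$-model, contrary to the choice of $k$.
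\end{proof}

It remains to choose the lists. Let $c_0=32\e^{c+2}$, where $c$ is the constant of Lemma~\ref{lem:containers}.

\begin{lemma}\label{lem:lists}
Let $\rho=\Delta_B/\Delta_A$, and suppose that $\Delta_A\rho^{1/20}\geq c_0r^22^r$. Then every orientation $D$ of $H$ with the property of Lemma~\ref{lem:containers} satisfies $\dicho(D)>r$.
\end{lemma}
\begin{proof}
Give independent random lists $L(x)$ to the vertices of $H$. A set $C\subseteq V$ \emph{misses} $x\in V(H)$ if it contains no pair $(x,i)$ with $i\in L(x)$. If $\varphi$ is an $L$-dicolouring of $D$, then $I=\{(x,\varphi(x)):x\in V(H)\}$ is acyclic in $D^*$, and any set $C$ misses at most $|I\setminus C|$ vertices. It therefore suffices to show that, with positive probability, for all $s$, every $C\in\Ccal_s$ with $\mu(C)\leq1+(c-\ln s)/r$ misses more than $s\nu$ vertices.

Fix such $s$ and $C$, and let $E$ be the expected number of missed vertices. Put
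\[
\alpha=\big(1-\mu(C\cap(A\times[r^2]))-1/r\big)_+,\qquad
\beta=\big(1-\mu(C\cap(B\times[r^2]))-1/r\big)_+.
\]
Then $\alpha+\beta\geq1+(\ln s-c-2)/r$. Since $s\leq r^7$ and $r$ is large, $(\alpha+\beta)^r\geq\frac12s\e^{-c-2}$. We now use Proposition~\ref{prop:calc}(a), and apply Jensen's inequality on each side of $H$ with the weights $d(x)/e(H)$. These weights are at most $\Delta_A/e(H)$ on $A$ and at most $\Delta_B/e(H)$ on $B$, so
\[
E\geq\frac{e(H)}{\Delta_A}\alpha^r+\frac{e(H)}{\Delta_B}\beta^r=\frac{\nu\Delta_A}{r^2}\,z,\qquad\text{where }z=\rho\alpha^r+\beta^r.
\]
Let $u=\rho^{-1/r}\in[\frac1{32},1]$. The inequality $1+u\leq2u^{1/20}$ holds at both ends of this interval, and hence on all of it by concavity. Thus $\alpha+\beta\leq(u+1)z^{1/r}\leq2u^{1/20}z^{1/r}$, and
\[
E\geq\frac{\nu\Delta_A\rho^{1/20}}{r^22^r}(\alpha+\beta)^r\geq\tfrac12c_0\e^{-c-2}s\nu=16s\nu.
\]
By Lemma~\ref{lem:conc}, $C$ misses at most $s\nu$ vertices with probability at most $\e^{-2s\nu}$. Since $\sum_s|\Ccal_s|\e^{-2s\nu}\leq\sum_{s\geq1}\e^{-s\nu}<1$, the result follows.
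\end{proof}

Theorem~\ref{thm:main} is obtained from the next statement by taking $r=\lfloor\log_2d-2\log_2\log_2d-\log_2c_0\rfloor$; bounded values of $d$ are absorbed by the term $O(1)$.

\begin{theorem}
If $G$ has average degree at least $c_0r^22^r$, then a random orientation $D$ of $G$ satisfies $\dicho(D)>r$ with probability $1-o(1)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reg} with $d=c_0r^22^r$. The orientation that $D$ induces on the resulting subgraph $H$ is uniformly random. We conclude by Lemma~\ref{lem:unbalanced} in case (i), and by Lemmas~\ref{lem:containers} and~\ref{lem:lists} in case (ii).
\end{proof}

\section{The proof of the upper bound}

We adapt the recolouring method of Radhakrishnan and Srinivasan~\cite{RS00} (see also~\cite{CK15}). The gain over the undirected case comes from the fact that each colour may be lent to one vertex on the wrong side. Theorem~\ref{thm:upper} is a direct consequence of the following.

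\begin{theorem}
There is a constant $\varepsilon>0$ such that $\dicho(K_{d,d})\leq r$ whenever $r$ is large and $d\leq\varepsilon r^{3/2}2^r/\ln r$.
\end{theorem}
\begin{proof}
Let $A$ and $B$ be the sides of $K_{d,d}$, and let $L$ be an $r$-list assignment. We find an $L$-colouring in which every colour class induces a forest. Put
\[
\lambda=d2^{-r},\qquad t=\Big\lfloor\frac r{\ln r}\Big\rfloor,\qquad q=\frac12\Big(1-\frac{\ln r}r\Big),\qquad\tau_0=\frac{2\ln r}r,
\]
and note that $\e^{2t\tau_0}\leq\e^4$.

We grow a set $S$ of colours, intended for $A$, during the time interval $[0,\tau_0]$. At first, $S$ contains each colour independently with probability $q$, and a vertex $a\in A$ is \emph{active} if $L(a)\cap S=\emptyset$. At any moment, a colour is \emph{heavy} if it lies in the lists of more than $t$ active vertices, and \emph{light} otherwise. Each colour carries an independent Poisson clock of rate $1$. The process follows two rules.
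\begin{itemize}
\item As soon as an active vertex has at least $2t$ light colours in its list, it \emph{claims} $2t$ of them and stops being active. This rule is applied instantly, one vertex at a time, for as long as possible.
\item When the clock of a heavy colour rings, the colour joins $S$, and the vertices of $A$ whose lists contain it stop being active.
\end{itemize}
Each colour is claimed by at most $t$ vertices, because all of them were active when it was first claimed. At time $\tau_0$, call a vertex \emph{bad} if it is an active vertex of $A$, or a vertex $b\in B$ with $L(b)\subseteq S$.

\begin{claim}
The expected number of bad vertices is at most $r/2$.
\end{claim}
\begin{proofclaim}
Fix $a\in A$, and condition on the initial set $S$ and on the clocks of the colours outside $L(a)$. While $a$ is active, more than $r-2t$ of its colours are heavy, and a ring of any of them ends its activity. So, if $a$ is active initially, it is still active at time $\tau$ with conditional probability at most $\e^{-(r-2t)\tau}$. In particular, the expected number of bad vertices in $A$ is at most $d(1-q)^r\e^{-(r-2t)\tau_0}\leq\e^4\lambda/r$.

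The expected number of vertices $b\in B$ with $L(b)\subseteq S$ initially is $dq^r\leq\lambda/r$. Let $b$ be any other bad vertex of $B$, and let $i$ be the last colour of $L(b)$ to join $S$. Just before that moment, more than $t$ active vertices $a$ have $i$ in their lists. Their lists avoid $S$, so they satisfy $L(a)\cap L(b)=\{i\}$.

For a pair $(a,b)$ whose lists meet in a single colour $i$, let $E_{ab}$ be the event that the clock of $i$ rings at a time $\tau\leq\tau_0$ when $a$ is active and every colour of $L(b)\setminus\{i\}$ was initially in $S$ or has already rung. The last condition involves only colours outside $L(a)$. Writing $y=(1-q)\e^{-\tau}$, we obtain from the first paragraph that
\[
\PP(E_{ab})\leq\int_0^{\tau_0}\e^{2t\tau}y^r(1-y)^{r-1}\,\mathrm d\tau\leq\e^4\tau_04^{1-r}.
\]
Each of the remaining bad vertices $b$ accounts for more than $t$ events $E_{ab}$. Altogether, the expected number of bad vertices is at most
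\[
\frac{(\e^4+1)\lambda}{r}+\frac{4\e^4\tau_0\lambda^2}{t}=O(\varepsilon\sqrt r+\varepsilon^2r),
\]
which is at most $r/2$ if $\varepsilon$ is small enough.
\end{proofclaim}

Fix an outcome with at most $r/2$ bad vertices. Let each bad vertex put weight $1/r$ on each colour of its list, and let each vertex that claimed colours put weight $1/(2t)$ on each of them. Every such vertex spends a total weight of $1$, and every colour receives at most $\frac12+\frac12$. By Hall's theorem, these vertices can be given pairwise distinct colours from their lists. Every other vertex of $A$ can take a colour in $S$, and every other vertex of $B$ a colour outside $S$. Each colour class then has at most one vertex on one of the two sides, so it induces a forest. It is therefore acyclic in every orientation.
\end{proof}

\end{document}
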